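\documentclass[a4paper,leqno,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{innerassumption}{Assumption}
\newenvironment{assumption}[1]
  {\renewcommand\theinnerassumption{#1}\innerassumption}{\endinnerassumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\HH}{\mathscr{H}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\title{A short proof of Falconi's self-adjointness criterion\\ in Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of Falconi's criterion of essential
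  self-adjointness for operators on the tensor product of a Hilbert
  space and a Fock space. We solve the resolvent equation with the
  particle number truncated, and multiply the solution by a piecewise
  linear function of the number operator. The error is bounded and
  escapes to infinite particle number. The argument covers both forms
  of the criterion at once, and the only perturbation result it uses
  is the Kato--Rellich theorem.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Given separable Hilbert spaces $\HH_1$ and $\HH_2$, write
$\Gamma_s(\HH_2)$ for the symmetric Fock space over the second one.
Many Hamiltonians of particles coupled to a quantum field act on
\[
  \HH=\HH_1\otimes\Gamma_s(\HH_2)
\]
and split into a free part and an interaction:
\[
  H=H_0+H_I\,,\qquad H_0=H_{01}\otimes 1+1\otimes H_{02}\,.
\]
Falconi \cite[Theorem 3.1]{Fal} proved that $H$ is essentially
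self-adjoint when, roughly, the part of $H_I$ that changes the particle
number is at most quadratic in the creation and annihilation operators.
Neither a small coupling nor a lower bound on $H$ is required. The
purpose of this note is to give a simpler proof of that theorem.

The proof in \cite{Fal}, which develops an idea of Ginibre and Velo
\cite{GV}, studies a deficiency vector $\psi$. It shows that the
components of $\psi$ lie in the form domain of $H_0$, extends the
deficiency equation to that domain, and computes the flux of $\psi$
between neighbouring sectors. It then proves that a weighted series of
the energies of the components converges, and reaches a contradiction
with the divergence of the harmonic series. The pattern is that of
Carleman's criterion for block Jacobi matrices \cite[Chapter VII]{Ber};
see also J{\o}rgensen \cite{Jor}. For particular models there is a
second route: add a large multiple of the number operator or of the
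field energy to $H$, and use the result as the comparison operator in
Nelson's commutator theorem \cite{FL}. Tanimoto \cite{Tan} argues in
this way, and so does Ku{\ss}maul \cite{Kus} in his recent short
treatment of the Pauli--Fierz Hamiltonian.

Our proof needs no regularity of $\psi$, no weighted series and no
comparison operator. We use $\psi$ only as the right-hand side of the
resolvent equation truncated to fewer than $2n$ particles. The solution
$u$ lies in the domain of $H$ by construction, and the terms that change
the particle number have size $O(n)$ on it. Multiplying $u$ by a cutoff
of slope $1/n$ therefore solves the untruncated equation up to a bounded
error, which lives at particle numbers $\geq n-1$. This forces $\psi=0$.

Both devices are old. Truncated resolvent equations are used for
infinite Hermitian matrices by Komorowski \cite{Kom}. Slowly varying
cutoffs go back to Gaffney's work on complete manifolds (see
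\cite{BMS}), and an abstract version is \cite[Proposition 2.6]{vdD}.
That version asks for bounded commutators and for cutoffs that
regularize the domain of the adjoint. Here the commutator may be
unbounded. What we add is the observation that it need only be
estimated on the vector $u$, for which the estimate is elementary.

\subsection{Organization of the paper.}

Section~\ref{sec:notation} fixes the notation and
Section~\ref{sec:assumptions} lists the hypotheses.
Section~\ref{sec:proof} contains the theorem, its proof, and a variant
without semi-boundedness. Section~\ref{sec:applications} discusses the
range of application, and Section~\ref{sec:remarks} collects final
comments.

\subsection{Notation and tools.}
\label{sec:notation}

\begin{itemize}
\item The \emph{sectors} of $\HH$ are
  $\HH^{(m)}=\HH_1\otimes\HH_2^{\otimes_s m}$ for $m\geq0$; we set
  $\HH^{(m)}=\{0\}$ for $m<0$. The component of $\phi$ in $\HH^{(m)}$
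  is $\phi_m$. The number operator $N$ equals $m$ on $\HH^{(m)}$.
\item $\DD$ is the space of vectors in
  $D(H_{01}\otimes1)\cap D(1\otimes H_{02})$ that have only finitely
  many nonzero components.
\item \emph{Basic criterion} \cite[Theorem VIII.3 and Corollary]{RS1}.
  A densely defined symmetric operator $S$ is self-adjoint if and only
  if $S+i$ and $S-i$ are onto. It is essentially self-adjoint if and
  only if both have dense range.
\item \emph{Kato--Rellich theorem} \cite[Theorem X.12]{RS2}. Let $S$ be
  self-adjoint and let $B$ be symmetric on $D(S)$, with
  $\norm{B\phi}\leq a\norm{S\phi}+b\norm{\phi}$ for some $a<1$ and
  $b<\infty$. Then $S+B$ is self-adjoint on $D(S)$.
\end{itemize}

\section{Assumptions on $H$}
\label{sec:assumptions}

As in \cite{Fal}, there is one hypothesis on the free part and a choice
of two on the interaction.

\begin{assumption}{A$_0$}
  \label{ass:0}
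  The operators $H_{01}$ and $H_{02}$ are self-adjoint, with
  $H_{01}\geq-M_1$ and $H_{02}\geq-M_2$. The group $e^{itH_{02}}$
  preserves each subspace $\HH_2^{\otimes_s m}$.
\end{assumption}

The two terms of $H_0$ commute strongly and are bounded below. Hence
\[
  A:=H_0+|M_1|+|M_2|+1\geq1
\]
is self-adjoint on $D(H_{01}\otimes1)\cap D(1\otimes H_{02})$. The group
$e^{itA}$ preserves the sectors, so they reduce $A$. In particular $\DD$
is dense, and functions of $N$ preserve $\DD$ and commute with $A$ on it.

Call an operator $X$ on $\DD$ \emph{banded} if it maps
$\DD\cap\HH^{(m)}$ into $\bigoplus_{|j|\leq2}\HH^{(m+j)}$ for every $m$.
Each component of $X\phi=\sum_mX\phi_m$ is then a sum of at most five
terms, and the Cauchy--Schwarz inequality gives
\begin{equation}
  \label{eq:band}
  \norm{X\phi}^2\leq5\sum_m\norm{X\phi_m}^2\,,\qquad\phi\in\DD\,.
\end{equation}

\begin{assumption}{A$_I$}
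  \label{ass:I}
  The operator $H_I$ is symmetric and banded on $\DD$. There is a
  constant $C$ such that, for all $m$ and all $\phi\in\DD\cap\HH^{(m)}$,
  \begin{equation}
    \label{eq:AI}
    \norm{H_I\phi}^2\leq
    C^2\bigl[(m+1)^2\norm{\phi}^2+(m+1)\scal{\phi}{A\phi}\bigr]\,.
  \end{equation}
\end{assumption}

\begin{assumption}{A$_I'$}
  \label{ass:Ip}
  The operator $H_I$ is symmetric on $\DD$ and equals $H_{diag}+H_2$,
  where $H_{diag}$ preserves the sectors and $H_2$ is banded. There are
  constants $C$ and $C_0,C_1,\dots$ such that, for all $m$ and all
  $\phi\in\DD\cap\HH^{(m)}$,
  \begin{equation}
    \label{eq:AIp}
    \norm{H_{diag}\phi}^2\leq C_m^2\scal{\phi}{A\phi}\,,\qquad
    \norm{H_2\phi}\leq C\,(m+1)\norm{\phi}\,.
  \end{equation}
\end{assumption}

\begin{remark}
  The assumptions of the same names in \cite{Fal} imply these. There
  the bounds are imposed on all $\phi\in\HH^{(m)}$ in the form domain of
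  $H_0$, and are written for $|\scal{\psi}{H_I\phi}|$,
  $|\scal{\psi}{H_{diag}\phi}|$ and $|\scal{\psi}{H_2\phi}|$ in terms of
  the components $\psi_{m+j}$, $|j|\leq2$. For $\phi\in\DD$ the
  quadratic form that appears in them is $\scal{\phi}{A\phi}$. The
  supremum over unit vectors $\psi$ gives \eqref{eq:AI} and
  \eqref{eq:AIp}, with $C$ doubled in the bound on $H_2$.

  The constant $C$ is independent of the sector. In \cite{Fal} the
  quantifiers are printed in the opposite order, but the proof there
  uses a single $C$, and the theorem is false otherwise
  (Section~\ref{sec:uniform}).
\end{remark}

\section{Proof of self-adjointness}
\label{sec:proof}

We show that $(H\pm i)\DD$ is dense, treating the two assumptions on
$H_I$ together.

\begin{thm}[Falconi]
  \label{thm:main}
  Under Assumption~\ref{ass:0} and either Assumption~\ref{ass:I} or
  Assumption~\ref{ass:Ip}, the operator $H$ is essentially self-adjoint
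  on $\DD$.
\end{thm}

\begin{proof}
  After adding a constant, $H=A+H_I$. Let $z=\pm i$, and let $\psi$ be
  orthogonal to $(H-z)\DD$, with $\norm{\psi}\leq1$. We must show that
  $\psi=0$. Fix an integer $n\geq1$, and let $P$ be the orthogonal
  projection onto the sectors $m<2n$.

  \smallskip\noindent\emph{Step 1: solve the truncated equation.}
  Since $A\geq1$, either assumption together with \eqref{eq:band} gives
  a constant $c$, depending on $n$, such that for $\phi\in P\DD$
  \begin{equation}
    \label{eq:KR}
    \norm{H_I\phi}^2\leq c\scal{\phi}{A\phi}
    \leq\bigl(\tfrac12\norm{A\phi}+c\norm{\phi}\bigr)^2\,.
  \end{equation}
  In the space $P\HH$, the operator $A$ is self-adjoint on $P\DD$ and
  $PH_I$ is symmetric. By Kato--Rellich, $PH$ is self-adjoint on $P\DD$.
  Hence there is $u\in P\DD$ with
  \begin{equation}
    \label{eq:u}
    P(H-z)u=P\psi\,,\qquad
    \norm{PHu}^2+\norm{u}^2=\norm{P\psi}^2\leq1\,.
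  \end{equation}

  \smallskip\noindent\emph{Step 2: estimate the solution.}
  Put $V=H_I$ under \ref{ass:I} and $V=H_2$ under \ref{ass:Ip}. In both
  cases $V$ is banded and $H-V$ preserves the sectors. We claim that
  \begin{equation}
    \label{eq:s}
    s:=\Bigl(\sum_m\norm{Vu_m}^2\Bigr)^{1/2}\leq Kn\,,
  \end{equation}
  with $K$ independent of $n$. Only indices with $m+1\leq2n$ contribute.
  Under \ref{ass:Ip} this gives $s\leq2Cn$ at once. Under \ref{ass:I},
  \eqref{eq:u} and \eqref{eq:band} give
  $\scal{u}{Au}=\scal{u}{PHu}-\scal{u}{Vu}\leq1+\sqrt5\,s$. Summing
  \eqref{eq:AI} over the components of $u$, we get
  \[
    s^2\leq C^2\bigl[4n^2+2n(1+\sqrt5\,s)\bigr]\,.
  \]
  Thus $x=s/n$ satisfies $x^2\leq C^2(6+2\sqrt5\,x)$, which proves
  \eqref{eq:s}.

  \smallskip\noindent\emph{Step 3: cut off.}
  Let $\chi$ be equal to $1$ on $[0,n]$, to $0$ on $[2n,\infty)$, and
  affine on $[n,2n]$. Then $\chi(N)P=\chi(N)$, and $H-V$ commutes with
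  $\chi(N)$. So \eqref{eq:u} yields
  \begin{equation}
    \label{eq:e}
    (H-z)\chi(N)u=\chi(N)\psi+e\,,\qquad
    e:=[V,\chi(N)]u=\sum_m\bigl(\chi(m)-\chi(N)\bigr)Vu_m\,.
  \end{equation}
  The vector $Vu_m$ lies in the sectors $k$ with $|k-m|\leq2$, where
  $|\chi(m)-\chi(k)|\leq2/n$. Applying \eqref{eq:band} to the banded
  operator $[V,\chi(N)]$, we obtain
  $\norm{e}\leq2\sqrt5\,s/n\leq2\sqrt5\,K$. Moreover $e_k=0$ for
  $k\leq n-2$, because then $\chi(m)=\chi(k)=1$ whenever $|k-m|\leq2$.
  Since $\chi(N)u\in\DD$, the left side of the first identity in
  \eqref{eq:e} is orthogonal to $\psi$. Therefore
  \[
    \sum_{k\leq n}\norm{\psi_k}^2\leq\scal{\psi}{\chi(N)\psi}
    =|\scal{\psi}{e}|
    \leq2\sqrt5\,K\Bigl(\sum_{k\geq n-1}\norm{\psi_k}^2\Bigr)^{1/2}.
  \]
  Letting $n\to\infty$ gives $\psi=0$.
\end{proof}

The same steps prove a form of the Kato--Rellich theorem in which the
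number operator replaces the constant term. The free part need not be
bounded below.

\begin{proposition}
  \label{prop:general}
  Let $\mathscr{K}=\bigoplus_{m\geq0}\mathscr{K}^{(m)}$ be an orthogonal
  sum of Hilbert spaces, and let $N=m$ on $\mathscr{K}^{(m)}$. Let $L_m$
  be self-adjoint in $\mathscr{K}^{(m)}$, and let $L=\bigoplus_mL_m$ on
  the linear span $\DD$ of the domains $D(L_m)$. Suppose that $V$ is
  symmetric on $\DD$ and that, for some integer $r\geq0$ and constants
  $0\leq a<1$, $b\geq0$:
  \begin{enumerate}
  \item[i)] $V$ maps $D(L_m)$ into
    $\bigoplus_{|k-m|\leq r}\mathscr{K}^{(k)}$ for every $m$;
  \item[ii)] $\norm{V\phi}\leq a\norm{L\phi}+b\norm{(N+1)\phi}$ for all
    $\phi\in\DD$.
  \end{enumerate}
  Then $H=L+V$ is essentially self-adjoint on $\DD$.
\end{proposition}

\begin{proof}
  Take $z$, $\psi$, $n$ and $P$ as above. On $P\DD$ we have
  $\norm{V\phi}\leq a\norm{L\phi}+2bn\norm{\phi}$, so Kato--Rellich
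  again provides $u$ satisfying \eqref{eq:u}. Then
  \[
    \norm{Lu}\leq\norm{PHu}+\norm{Vu}\leq1+a\norm{Lu}+2bn\,,
  \]
  so $\norm{Lu}\leq(1+2b)n/(1-a)$. Applying ii) to each $u_m$ and using
  the triangle inequality in $\ell^2$ gives $s\leq a\norm{Lu}+2bn$, and
  \eqref{eq:s} follows. Step 3 now gives
  $\norm{e}\leq r\sqrt{2r+1}\,K$ and $e_k=0$ for $k\leq n-r$. Hence
  $\psi=0$ as before.
\end{proof}

\section{Applications}
\label{sec:applications}

The many-boson, Nelson and Pauli--Fierz Hamiltonians of
\cite[Section 4]{Fal} are handled there by checking the assumptions, and
those checks need no change. We add an example that marks the limit of
the theorem, and two variants that are useful in practice.

\subsection{The constant must be uniform.}
\label{sec:uniform}

Take $\HH_1=\HH_2=\mathbb{C}$, so that $\HH=\ell^2(\mathbb{N})$. Let
$H_0=0$ and
\[
  (H_I\phi)_m=4^m\phi_{m+1}+4^{m-1}\phi_{m-1}\,,\qquad\phi_{-1}:=0\,.
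\]
Both \ref{ass:I} and \ref{ass:Ip} would hold if $C$ could depend on $m$.
The sequence that solves $H_I\psi=i\psi$ with $\psi_0=1$ satisfies
$|\psi_{m+1}|\leq\frac12\max\{|\psi_m|,|\psi_{m-1}|\}$ for $m\geq1$. It
is thus a nonzero vector of $\ell^2(\mathbb{N})$ orthogonal to
$(H+i)\DD$, and $H$ is not essentially self-adjoint.

\subsection{Invariant decompositions.}

Suppose that $\HH_1=\bigoplus_j\HH_1^{(j)}$, and that each block
$\HH_1^{(j)}\otimes\Gamma_s(\HH_2)$ reduces $H_0$ and is preserved by
$H_I$. Suppose also that \ref{ass:0} holds, and that \ref{ass:I} or
\ref{ass:Ip} holds in each block, with constants that may depend on $j$.
The proof of Theorem~\ref{thm:main} does not use the tensor structure,
so it applies block by block. Let $\DD'$ consist of the vectors of $\DD$
that lie in finitely many blocks. The closure of $(H\pm i)\DD'$ contains
every block, so $H$ is essentially self-adjoint on $\DD'$. This is the
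variant described in \cite[Remark 2.1]{Fal}.

\subsection{Smaller cores.}

By \eqref{eq:KR}, $H$ is $A$-bounded on each sector. Choose in each
sector a core for the restriction of $A$. The closure of $H$ on the
linear span of these cores extends $H|_{\DD}$, so that span may replace
$\DD$ in Theorem~\ref{thm:main}.

\section{Concluding remarks}
\label{sec:remarks}

The quadratic growth of the interaction is used only in \eqref{eq:s},
where it produces the factor $n$ that the slope of $\chi$ cancels. The
constant $c$ of Step 1 serves only to produce $u$ and enters no later
estimate. This is why $H_{diag}$ may grow arbitrarily fast with the
particle number.

The last section of \cite{Fal} announces a separate criterion for
quartic interactions when $H$ is bounded below. In that case the error
in \eqref{eq:e} need not be bounded, and we make no claim about it here.

\end{document}
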